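\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\numberwithin{equation}{section}

\begin{document}
\title{Quantum Cayley graphs via complete positivity}
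\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wasilewski's theorem that all quantum Cayley graphs of a discrete quantum group are bi-Lipschitz equivalent. It rests on a closed formula for the Choi matrix of a convolution operator, which replaces the Fourier analysis of the original argument and also identifies the covariant quantum adjacency matrices. The underlying results on quantum graphs, including the characterisation of bounded degree, receive elementary proofs as well.
\end{abstract}
\maketitle

\section{Introduction}
Quantum graphs appeared as operator systems in the work on zero-error communication \cite{DSW13}, and as bimodules in the theory of quantum relations and quantum metrics \cite{Wea12,KW12}. The authors of \cite{MRV18} described them by quantum adjacency matrices, and the two pictures were compared for non-tracial states in \cite{Daw22}. In \cite{Was24} the theory was extended to infinite direct sums of matrix algebras and used to attach Cayley graphs to discrete quantum groups; an earlier construction, based on Hilbert spaces, is due to Vergnioux \cite{Vgn05}.

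Our main aim is a simpler proof of the result in which \cite{Was24} culminates, Theorem \ref{Thm:E} below. Four other theorems are announced in the introduction of that paper, and since they come out of the same few computations we prove all five, in their original order. The statements are due to Wasilewski, but no result of \cite{Was24} is used in the proofs.

Let $\B$ be a finite or infinite direct sum of matrix algebras, with a faithful weight $\psi$ such that $mm^{\ast}=\Id$. The first two theorems provide the dictionary between the different notions of a quantum graph.

\begin{introtheorem}\label{Thm:A}
The Choi matrix $A\mapsto\Psi(A)$ is a bijection from quantum adjacency matrices onto projections in $\B\overline{\otimes}\B^{\op}$. It turns the KMS adjoint into the tensor flip.
\end{introtheorem}

\begin{introtheorem}\label{Thm:B}
Let $\B\subset\B(\HH)$. Projections in $\B\overline{\otimes}\B^{\op}$ are in bijection with weak$^{\ast}$ closed $\B'$-bimodules $V\subset\B(\HH)$, in such a way that the tensor flip becomes $V\mapsto V^{\ast}$.
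\end{introtheorem}

Here we work one pair of matrix blocks at a time, with the Hilbert--Schmidt methods of \cite{Wea12,Daw22,Daw25}. The bimodule $V$ is a modular twist of the bimodule $\cK$ generated by the Kraus operators of $A$, and the latter detects bounded degree (see Remark \ref{Rem:twist} about the twist).

\begin{introtheorem}\label{Thm:C}
A quantum adjacency matrix extends to a normal completely positive map on $\B$ if and only if, in every faithful representation $\B\subset\B(\HH)$, the bimodule $\cK$ is a complete, self-dual Hilbert $\B'$-module.
\end{introtheorem}

The original proof adapts the index theory of \cite{BDH88}. A version for general von Neumann algebras was obtained in \cite{Daw25}, where it is also shown that one cannot test the condition in a single arbitrary representation. We need only the Cauchy--Schwarz inequality in one direction and an explicit test operator in the other.

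Now let $\Gamma$ be a discrete quantum group with antipode $S$ and unitary antipode $R$.

\begin{introtheorem}\label{Thm:D}
Let $P\in c_{00}(\Gamma)$. The map $Ax:=P\ast x$ on $\ell^{\infty}(\Gamma)$ is a quantum adjacency matrix if and only if $P$ is a projection. For self-adjoint $P$, it is GNS symmetric if and only if $S(P)=P$, and KMS symmetric if and only if $R(P)=P$.
\end{introtheorem}

For an ordinary group the matrix of $A$ is $(g,h)\mapsto P(gh^{-1})$, and the theorem is obvious from this formula. Our point is that the formula survives unchanged, even for non-unimodular $\Gamma$:
\begin{equation}\label{Eq:main}
\Psi(A)=(\Id\otimes R)\Delta(P).
\end{equation}
The right hand side is an injective $\ast$-homomorphism applied to $P$, so idempotence and positivity can be read off at once. In \cite{Was24} these properties are obtained by separate computations, mostly on the dual compact quantum group. Formula \eqref{Eq:main} is a rewriting of the well-known strong invariance of the Haar weight \cite{VD98,KV00}. For finite quantum groups, a related expression of convolution through the antipode appears in \cite[Section 3]{BGM25}.

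\begin{introtheorem}\label{Thm:E}
The quantum Cayley graphs of $\Gamma$ defined by any two generating projections $P_1,P_2\in c_{00}(\Gamma)$ are bi-Lipschitz equivalent.
\end{introtheorem}

The proof is as follows. Some multiple of $\sum_{k\leqslant M}P_2^{\ast k}$ dominates $P_1$. By \eqref{Eq:main}, convolution by the difference is completely positive. Hence the Kraus operators of the first adjacency matrix are linear combinations of products of at most $M$ Kraus operators of the second. This argument involves no Schur products, and it does not use Theorem \ref{Thm:D}. The fact that spans of Kraus operators multiply under composition is not ours; see \cite{Ver23} and \cite[Proposition 5.13]{Daw26}.

Section \ref{Sec:prelim} fixes the notation and lists the standard facts that we quote. Theorems \ref{Thm:A}--\ref{Thm:C} are proved in Section \ref{Sec:graphs}, formula \eqref{Eq:main} and Theorem \ref{Thm:D} in Section \ref{Sec:cov}, and Theorem \ref{Thm:E} in Section \ref{Sec:cayley}. A reader interested only in Theorem \ref{Thm:E} can skip Subsection \ref{Subsec:degree}.

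\section{Preliminaries}\label{Sec:prelim}
Throughout, $\B=\ell^{\infty}\text{-}\bigoplus_{\alpha}\B_{\alpha}$, where $\B_{\alpha}=\B(\HH_{\alpha})$ and $\dim\HH_{\alpha}<\infty$. The algebraic direct sum is denoted by $c_{00}$. The weight is $\psi(x)=\sum_{\alpha}\Tr(Q_{\alpha}x_{\alpha})$ with $Q_{\alpha}$ positive definite, and the condition $mm^{\ast}=\Id$ says that $\Tr(Q_{\alpha}^{-1})=1$. In the notation of \cite{Was24}, $Q_{\alpha}=\Tr(\rho_{\alpha}^{-1})\rho_{\alpha}$. Powers of $Q$ always act block by block, so we often omit the index.

The modular group $\sigma_z(x)=Q^{iz}xQ^{-iz}$ acts on $c_{00}$ and satisfies $\psi(\sigma_i(x)y)=\psi(yx)$. We will use the symmetric, nondegenerate bilinear form
\begin{equation}\label{Eq:form}
(x,y):=\psi(\sigma_{\frac i2}(x)y)=\Tr(xQ^{\frac12}yQ^{\frac12}),
\end{equation}
defined whenever one of the arguments lies in $c_{00}$. The KMS inner product is $\langle x,y\rangle=(x^{\ast},y)$. Let $m^{\ast}\colon\B_{\alpha}\to\B_{\alpha}\otimes\B_{\alpha}$ be the adjoint of the multiplication. The KMS and GNS inner products give the same adjoint, because $\sigma_{-i/2}$ is multiplicative. Thus
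\begin{equation}\label{Eq:mstar}
(b\otimes d,m^{\ast}x)=\langle b^{\ast}d^{\ast},x\rangle=(db,x).
\end{equation}

A linear map $A\colon c_{00}\to\prod_{\beta}\B_{\beta}$ is the same as a family of blocks $A_{\beta\alpha}\colon\B_{\alpha}\to\B_{\beta}$, and it is completely positive exactly when all its blocks are. By Choi's theorem \cite{Cho75}, this means that each block has the form $x\mapsto\sum_jK_jxK_j^{\ast}$ for finitely many \emph{Kraus operators} $K_j\colon\HH_{\alpha}\to\HH_{\beta}$. The Schur product is $A\bullet A':=m(A\otimes A')m^{\ast}$; it is computed block by block. The transpose of $A$ is defined by $(A^{t}x,y)=(x,Ay)$ for $x,y\in c_{00}$. If $A$ preserves adjoints, then $A^{t}$ is its KMS adjoint.

\begin{defn}
A \textbf{quantum adjacency matrix} is a completely positive map $A\colon c_{00}\to\B$ with $A\bullet A=A$. It has \textbf{bounded degree} if it extends to a normal completely positive map on $\B$. An adjoint-preserving map $A$ is \textbf{KMS symmetric} if $A^{t}=A$, and \textbf{GNS symmetric} if $\psi((Ay)x)=\psi(y(Ax))$ for $x,y\in c_{00}$.
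\end{defn}

For a discrete quantum group $\Gamma$ we take $\B=\ell^{\infty}(\Gamma)$ and let $\psi$ be the right Haar weight. We use Sweedler's notation $\Delta(a)=a_{(1)}\otimes a_{(2)}$ and the following basic facts, see \cite{VD96,VD98,KV00}.
\begin{enumerate}[(Q1)]
\item The comultiplication $\Delta$ is an injective normal $\ast$-homomorphism which makes $c_{00}$ a multiplier Hopf $\ast$-algebra. In particular, for $a,b\in c_{00}$ the products of $\Delta(a)$ with $b\otimes1$ or $1\otimes b$ lie in the algebraic tensor product $c_{00}\otimes c_{00}$. The counit $\varepsilon$ is the character of a one-dimensional block $\C\delta_{\varepsilon}$.
\item We have $(\psi\otimes\Id)\Delta(a)=\psi(a)1$ and $(\Id\otimes\psi\circ S)\Delta(a)=\psi(S(a))1$ for $a\in c_{00}$, and $\psi(\delta_{\varepsilon})=1$.
\item The unitary antipode $R$ is an involutive $\ast$-antiautomorphism of $\B$. Both $R$ and $S$ reverse the comultiplication, and on $c_{00}$ we have $S=\sigma_{i/2}R$ and $S^2=\sigma_i$.
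\end{enumerate}
The last two identities are usually written as $S=\tau_{-i/2}R$ and $S^2=\tau_{-i}$, with $\tau$ the scaling group. In the discrete case $\tau_{-t}=\sigma_t$, as one sees by applying $\varepsilon\otimes\Id$ to the relation $\Delta\sigma_t=(\sigma_t\otimes\tau_{-t})\Delta$ from \cite[Proposition 6.8]{KV00}.

\section{Quantum graphs}\label{Sec:graphs}
\subsection{Quantum adjacency matrices and projections}
The \emph{Choi matrix} of a linear map $A\colon c_{00}\to\prod_{\beta}\B_{\beta}$ is the element $\Psi(A)\in\prod_{\beta,\alpha}\B_{\beta}\otimes\B_{\alpha}^{\op}$ defined on each block by the linear bijection
\[
\Psi\big(x\mapsto(b,x)\,a\big):=a\otimes b^{\op},\qquad a\in\B_{\beta},\ b\in\B_{\alpha}.
\]
This is the map called $\Psi^{\mathrm{KMS}}$ in \cite{Was24}. The flip is $\Sigma(a\otimes b^{\op}):=b\otimes a^{\op}$. We identify $\B_{\beta}\otimes\B_{\alpha}^{\op}$ with the algebra of all operators on the Hilbert--Schmidt space $\B(\HH_{\alpha},\HH_{\beta})$, by letting $(a\otimes b^{\op})X:=aXb$. The rank one operators on this space are $\theta_{Y,Z}(X):=\Tr(Z^{\ast}X)Y$.

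\begin{lem}\label{Lem:choi}
We have:
\begin{enumerate}[{\normalfont(i)}]
\item $\Psi(A\bullet A')=\Psi(A)\Psi(A')$ and $\Psi(A^{t})=\Sigma\Psi(A)$;
\item $\Psi(x\mapsto YQ^{\frac12}xQ^{\frac12}Z^{\ast})=\theta_{Y,Z}$ for $Y,Z\in\B(\HH_{\alpha},\HH_{\beta})$;
\item $A$ is completely positive if and only if $\Psi(A)\geqslant0$. In that case, for any Kraus operators $K_j$ of $A_{\beta\alpha}$,
\[
\spn\{K_j\}=\ran(\Psi(A)_{\beta\alpha})\,Q_{\alpha}^{\frac12}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may take $A=(b,\cdot)a$ and $A'=(d,\cdot)c$. Then $A\bullet A'=(db,\cdot)ac$ by \eqref{Eq:mstar}, and $A^{t}=(a,\cdot)b$.

(ii) We may take $Y=|\eta\rangle\langle\xi|$ and $Z=|\eta'\rangle\langle\xi'|$. Both sides are then equal to $|\eta\rangle\langle\eta'|\otimes(|\xi'\rangle\langle\xi|)^{\op}$.

(iii) By (ii), $A_{\beta\alpha}$ has Kraus operators $Y_jQ^{1/2}$ if and only if $\Psi(A)_{\beta\alpha}=\sum_j\theta_{Y_j,Y_j}$. Such sums are precisely the positive operators, and the range of such a sum is $\spn\{Y_j\}$.
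\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
By the lemma, $A$ is a completely positive Schur idempotent if and only if $P:=\Psi(A)$ is a positive idempotent, that is, a projection. Such an $A$ takes values in $\B$, since $Ax$ is the slice of $P$ by the bounded functional $(\cdot,x)$. Its KMS adjoint is $A^{t}$, whose Choi matrix is $\Sigma P$.
\end{proof}

\subsection{Projections and bimodules}
Any faithful normal unital representation of $\B$ has the form $\HH=\bigoplus_{\alpha}\HH_{\alpha}\otimes\LL_{\alpha}$ with $\LL_{\alpha}\neq0$, and then $\B'=\ell^{\infty}\text{-}\bigoplus_{\alpha}1\otimes\B(\LL_{\alpha})$. A family of subspaces $V_{\beta\alpha}\subset\B(\HH_{\alpha},\HH_{\beta})$ determines a weak$^{\ast}$ closed $\B'$-bimodule
\begin{equation}\label{Eq:blocks}
V:=\{T\in\B(\HH):T_{\beta\alpha}\in V_{\beta\alpha}\otimes\B(\LL_{\alpha},\LL_{\beta})\text{ for all }\alpha,\beta\},
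\end{equation}
and we call the $V_{\beta\alpha}$ the blocks of $V$. The next fact is well known, cf.\ \cite{Wea12,Daw26}.

\begin{lem}\label{Lem:blocks}
Every weak$^{\ast}$ closed $\B'$-bimodule $V$ has the form \eqref{Eq:blocks} for a unique family of blocks. It is the weak$^{\ast}$ closed span of the operators $X\otimes t$ with $X\in V_{\beta\alpha}$ and $t\in\B(\LL_{\alpha},\LL_{\beta})$ of rank one.
\end{lem}
\begin{proof}
The only possible choice for $V_{\beta\alpha}$ is the space of those $X$ for which $X\otimes t\in V$ for all $t$ of rank one. Let $T\in V$. Multiplying $T$ on both sides by rank one operators from $\B(\LL_{\beta})$ and $\B(\LL_{\alpha})$ shows that every slice of $T_{\beta\alpha}$ lies in $V_{\beta\alpha}$, so $T$ belongs to the right hand side of \eqref{Eq:blocks}. Conversely, let $T$ belong to the right hand side. For each finite rank projection $p\in\B'$ the operator $pTp$ is a finite sum of operators $X\otimes t$ as in the statement, and $pTp\to T$ weak$^{\ast}$ as $p$ increases to $1$.
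\end{proof}

We write $V+W$ and $VW$ for the weak$^{\ast}$ closed spans of sums and products. Multiplication is separately weak$^{\ast}$ continuous, so the lemma gives
\begin{equation}\label{Eq:operations}
(V+W)_{\beta\alpha}=V_{\beta\alpha}+W_{\beta\alpha},\qquad(VW)_{\gamma\alpha}=\sum_{\beta}V_{\gamma\beta}W_{\beta\alpha},\qquad(V^{\ast})_{\alpha\beta}=(V_{\beta\alpha})^{\ast}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
Assign to a projection $P$ the bimodule with blocks
\[
V_{\beta\alpha}:=Q_{\beta}^{\frac14}\ran(P_{\beta\alpha})\,Q_{\alpha}^{\frac14}.
\]
Projections correspond to their ranges, so this is a bijection by Lemma \ref{Lem:blocks}. The identity $bX^{\ast}a=(a^{\ast}Xb^{\ast})^{\ast}$ shows that $(\Sigma P)(X^{\ast})=(PX)^{\ast}$ for self-adjoint $P$. Therefore $\Sigma P$ is sent to $V^{\ast}$.
\end{proof}

This is the same correspondence as in \cite{Was24}, where $a\otimes b^{\op}$ acts by $X\mapsto Q^{\frac14}aQ^{-\frac14}XQ^{-\frac14}bQ^{\frac14}$ and $V$ is the range of $P$. We extend it to an arbitrary completely positive map $A$, with Kraus operators $K_j$ in the block $(\beta,\alpha)$, by setting
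\begin{equation}\label{Eq:VA}
V(A)_{\beta\alpha}:=Q_{\beta}^{\frac14}\ran(\Psi(A)_{\beta\alpha})\,Q_{\alpha}^{\frac14}=Q_{\beta}^{\frac14}\spn\{K_j\}\,Q_{\alpha}^{-\frac14}.
\end{equation}
The second equality is Lemma \ref{Lem:choi}(iii), and it holds for every choice of Kraus operators.

\begin{lem}\label{Lem:functor}
For completely positive maps $A,A'\colon c_{00}\to c_{00}$ and $c>0$ we have
\[
V(cA+A')=V(A)+V(A'),\qquad V(AA')=V(A)V(A'),\qquad V(\Id)=\B'.
\]
\end{lem}
\begin{proof}
If $A$ and $A'$ have Kraus operators $K_j$ and $K'_l$, then $cA+A'$ has Kraus operators $\sqrt c\,K_j$ and $K'_l$, while $AA'$ has the composable products $K_jK'_l$, finitely many in each block. The Kraus operators of $\Id$ are the units of the blocks. Now use \eqref{Eq:VA} and \eqref{Eq:operations}; in a product the inner powers of $Q$ cancel.
\end{proof}

\subsection{Quantum graphs of bounded degree}\label{Subsec:degree}
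Let $\mathbb{E}\colon\B(\HH)\to\B'$ be the normal conditional expectation which annihilates the off-diagonal blocks and is given on the block $(\alpha,\alpha)$ by
\[
\mathbb{E}(X\otimes t):=\Tr(Q_{\alpha}^{-1}X)\,1\otimes t.
\]
This is the map $\psi^{-1}$ of \cite{Was24}. It defines the $\B'$-valued inner product $\mathbb{E}(T^{\ast}T')$ and the norm $\|T\|_{\mathbb{E}}:=\|\mathbb{E}(T^{\ast}T)\|^{1/2}\leqslant\|T\|$. Recall that a Hilbert module is self-dual if every bounded module map into $\B'$ is the inner product with some vector.

Let $A$ be a quantum adjacency matrix and $P=\Psi(A)$. We denote by $\cK$ the bimodule generated by the Kraus operators of $A$, so that $\cK_{\beta\alpha}=\ran(P_{\beta\alpha})Q_{\alpha}^{1/2}=Q_{\beta}^{-1/4}V(A)_{\beta\alpha}Q_{\alpha}^{1/4}$.

\begin{proof}[Proof of Theorem \ref{Thm:C}]
Choose an orthonormal basis in each $\ran P_{\beta\alpha}$, and list all the basis vectors as $Y_j\colon\HH_{s(j)}\to\HH_{r(j)}$, $j\in J$. By Lemma \ref{Lem:choi}(ii), the operators $K_j:=Y_jQ^{1/2}$ satisfy $Ax=\sum_jK_jx_{s(j)}K_j^{\ast}$. Hence $A$ has bounded degree if and only if
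\[
d:=\sup_{F\subset J\text{ finite}}\Big\|\sum_{j\in F}K_jK_j^{\ast}\Big\|<\infty.
\]
Every $T\in\cK$ has a unique blockwise expansion $T=\sum_jK_j\otimes t_j$ with $t_j\in\B(\LL_{s(j)},\LL_{r(j)})$. Within one block $\Tr(Q^{-1}K_j^{\ast}K_k)=\delta_{jk}$, so
\[
\mathbb{E}(T^{\ast}T')=\sum_j1\otimes t_j^{\ast}t'_j.
\]
In other words, $T\mapsto(t_j)_j$ is a module map preserving inner products, from $\cK$ into
\[
\cC:=\ell^{\infty}\text{-}\bigoplus_{\alpha}\B(\LL_{\alpha},\NN_{\alpha}),\qquad\NN_{\alpha}:=\bigoplus_{s(j)=\alpha}\LL_{r(j)}.
\]
The module $\cC$ is complete and self-dual. Indeed, a bounded module map $\cC\to\B'$ splits into maps $\phi_{\alpha}\colon\B(\LL_{\alpha},\NN_{\alpha})\to\B(\LL_{\alpha})$. For a unit vector $e\in\LL_{\alpha}$ we have $\phi_{\alpha}(t)\xi=\phi_{\alpha}(|t\xi\rangle\langle e|)e$, so $\phi_{\alpha}$ is left multiplication by the operator $\eta\mapsto\phi_{\alpha}(|\eta\rangle\langle e|)e$, whose norm is at most $\|\phi_{\alpha}\|$.

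Suppose that $d<\infty$, and let $t=(t_j)_j\in\cC$. For finite $F$, the sum $\sum_{j\in F}K_j\otimes t_j$ is the product of the row $(K_j\otimes1)_{j\in F}$ and the column $(1\otimes t_j)_{j\in F}$, so its norm is at most $\sqrt d\,\|t\|$. These sums are eventually constant in each block, hence converge weak$^{\ast}$ to an element of $\cK$ with coefficients $t_j$. Thus $\cK\simeq\cC$ is complete and self-dual.

For the converse, take $\LL_{\alpha}=\ell^2$ for all $\alpha$ and suppose that $\cK$ is complete for $\|\cdot\|_{\mathbb{E}}$. By the open mapping theorem, $\|T\|\leqslant c\|T\|_{\mathbb{E}}$ on $\cK$ for some $c$. Given a finite set $F$, pick a unit vector $e$ and orthonormal vectors $(e_j)_{j\in F}$ in $\ell^2$, and put $T:=\sum_{j\in F}K_j\otimes|e\rangle\langle e_j|$. Then $\mathbb{E}(T^{\ast}T)$ is a projection and $TT^{\ast}=\sum_{j\in F}K_jK_j^{\ast}\otimes|e\rangle\langle e|$. It follows that $d\leqslant c^2$.
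\end{proof}

\begin{rem}\label{Rem:twist}
The proof in \cite[Section 3.3]{Was24} also concerns the modular twist of $V$ whose orthonormal bases are Kraus families, namely $\cK$, although the introduction there writes simply $V$. The twist cannot be left out. Take $\B=\bigoplus_nM_2$ with $Q_n^{-1}=\operatorname{diag}(1-\frac1n,\frac1n)$ for $n\geqslant2$, and let the only nonzero blocks of $V$ be $V_{nn}=\C X$, where $X=e_{11}+e_{12}$. Since $\Tr(Q_n^{-1}X^{\ast}X)=1$ and $\|X\|^2=2$, the above argument shows that $V$ is self-dual in every representation. Yet $d=\sup_n\Tr(Q_n^{1/2})/\Tr(Q_n^{-1/2})=\infty$.
\end{rem}

\section{Covariant quantum adjacency matrices}\label{Sec:cov}
From now on $\B=\ell^{\infty}(\Gamma)$. As in \cite{Was24}, an element $x$ is identified with the functional $\psi(\cdot\,x)$ and convolution is dual to $\Delta$. Explicitly, for $a\in c_{00}$ and $x\in\B$ the element $A_ax=a\ast x\in\prod_{\beta}\B_{\beta}$ is defined by
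\[
\psi(y(a\ast x))=(\psi\otimes\psi)(\Delta(y)(a\otimes x)),\qquad y\in c_{00}.
\]
The right hand side makes sense by (Q1). Since $b\mapsto R(b)^{\op}$ is a $\ast$-isomorphism from $\B$ onto $\B^{\op}$, the formula
\[
\kappa(a):=a_{(1)}\otimes R(a_{(2)})^{\op}
\]
defines an injective $\ast$-homomorphism $\kappa\colon\B\to\B\overline{\otimes}\B^{\op}$.

\begin{prop}\label{Prop:kernel}
For $a\in c_{00}$ and $x\in\B$ we have
\begin{equation}\label{Eq:conv}
a\ast x=a_{(1)}\,\psi(S(a_{(2)})x).
\end{equation}
Consequently $\Psi(A_a)=\kappa(a)$.
\end{prop}
\begin{proof}
Let $y\in c_{00}$. The tensor $ya_{(1)}\otimes a_{(2)}$ is a finite sum by (Q1), and the antipode axiom gives
\[
\Delta(y)(a\otimes1)=\Delta(ya_{(1)})(1\otimes S(a_{(2)})).
\]
Apply $\psi\otimes\Id$. By right invariance, the right hand side becomes $\psi(ya_{(1)})S(a_{(2)})$. Multiplying by $x$ on the right and applying $\psi$, we get $\psi(y(a\ast x))=\psi(ya_{(1)})\psi(S(a_{(2)})x)$, which is \eqref{Eq:conv}. Finally, $\psi(S(b)x)=(R(b),x)$ by (Q3) and \eqref{Eq:form}.
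\end{proof}

\begin{cor}\label{Cor:cp}
Let $a,b\in c_{00}$. Then $A_a$ is a normal map on $\B$ which preserves $c_{00}$, and on $c_{00}$ we have $A_aA_b=A_{a\ast b}$ and $A_{\delta_{\varepsilon}}=\Id$. If $a\geqslant0$, then $A_a$ is completely positive.
\end{cor}
\begin{proof}
By \eqref{Eq:conv} and (Q1), $A_a$ preserves $c_{00}$, and each block of $A_ax$ depends on finitely many blocks of $x$. If $a\geqslant0$, then $\kappa(a)\geqslant0$, so $A_a$ is completely positive by Lemma \ref{Lem:choi}(iii). As $A_a1=\psi(S(a))1$ by (Q2), it is then a bounded normal map on $\B$. Boundedness and normality for general $a$ follow by linearity. Lastly, convolution of functionals is associative, with unit $\varepsilon=\psi(\cdot\,\delta_{\varepsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:D}]
By Theorem \ref{Thm:A}, $A_P$ is a quantum adjacency matrix if and only if $\kappa(P)$ is a projection, that is, if and only if $P$ is one.

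Now let $P$ be self-adjoint. Then $A_P$ preserves adjoints, being a difference of completely positive maps. Since $R$ reverses the comultiplication,
\[
\kappa(R(P))=R(P_{(2)})\otimes P_{(1)}^{\op}=\Sigma\kappa(P),
\]
so $A_P^{t}=A_{R(P)}$. Similarly, for $x,y\in c_{00}$, formula \eqref{Eq:conv} and $S^2=\sigma_i$ give
\[
\psi\big((S(P)\ast y)x\big)=\psi(S(P_{(2)})x)\,\psi(\sigma_i(P_{(1)})y)=\psi(yP_{(1)})\,\psi(S(P_{(2)})x)=\psi\big(y(P\ast x)\big).
\]
Hence KMS symmetry means $A_{R(P)}=A_P$, and GNS symmetry means $A_{S(P)}=A_P$. The map $a\mapsto A_a$ is injective because $\kappa$ is, and the theorem follows.
\end{proof}

\section{Quantum Cayley graphs}\label{Sec:cayley}
We write $[a]$ for the support projection of a positive element $a$, and put $P^{\ast0}:=\delta_{\varepsilon}$. For a projection $P\in c_{00}$, all the powers $P^{\ast k}=A_P^k\delta_{\varepsilon}$ are positive by Corollary \ref{Cor:cp}.

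\begin{defn}[\cite{Was24}]
A projection $P\in c_{00}$ with $R(P)=P$ and $\varepsilon(P)=0$ is \textbf{generating} if $\bigvee_k[P^{\ast k}]=1$. Its \textbf{quantum Cayley graph} is given by $A_P$. The associated quantum metric, in the sense of \cite{KW12}, is the family of bimodules
\[
V_t(P):=\sum_{0\leqslant k\leqslant t}V(A_P)^k,\qquad t\geqslant0,
\]
where the zeroth power is $\B'$. Two such graphs are \textbf{bi-Lipschitz equivalent} if there is $M>0$ such that $V_t(P_1)\subset V_{Mt}(P_2)$ and $V_t(P_2)\subset V_{Mt}(P_1)$ for all $t\geqslant0$.
\end{defn}

\subsection{Changing the generating projection}

\begin{proof}[Proof of Theorem \ref{Thm:E}]
Put $b_M:=\sum_{k=0}^{M}P_2^{\ast k}$. The projections $[b_M]=\bigvee_{k\leqslant M}[P_2^{\ast k}]$ increase to $1$, so in each matrix block they are eventually equal to $1$. As $P_1$ occupies finitely many blocks, $P_1\leqslant[b_M]$ for some $M\geqslant1$. Since $b_M$ has finite spectrum, there is $c>0$ such that $r:=cb_M-P_1$ is a positive element of $c_{00}$. By Corollary \ref{Cor:cp},
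\[
A_{P_1}+A_r=c\sum_{k=0}^{M}A_{P_2}^k
\]
and all the maps in this equation are completely positive. Lemma \ref{Lem:functor} now yields
\[
V(A_{P_1})\subset V(A_{P_1})+V(A_r)=\sum_{k=0}^{M}V(A_{P_2})^k=V_M(P_2).
\]
Taking powers, we obtain $V(A_{P_1})^n\subset V_{Mn}(P_2)$ for all $n\geqslant0$, and hence $V_t(P_1)\subset V_{Mt}(P_2)$ for all $t\geqslant0$. It remains to exchange $P_1$ with $P_2$ and take the larger of the two constants.
\end{proof}

\subsection{Concluding remarks}
The proof works in every representation of $\ell^{\infty}(\Gamma)$. It does not use the conditions $R(P_i)=P_i$ and $\varepsilon(P_i)=0$, so it also applies to directed Cayley graphs with loops.

It gives the best constant as well. If $V(A_{P_1})\subset V_M(P_2)=V(A_{b_M})$ for an integer $M$, then \eqref{Eq:VA} and Proposition \ref{Prop:kernel} show that $\kappa(P_1)\leqslant[\kappa(b_M)]=\kappa([b_M])$, so $P_1\leqslant[b_M]$. Therefore the inclusions $V_t(P_1)\subset V_{Mt}(P_2)$ hold for all $t$ if and only if $P_1\leqslant\bigvee_{k\leqslant M}[P_2^{\ast k}]$. For an ordinary group this is the familiar condition that each generator from the first set is a word of length at most $M$ in the second.

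\end{document}
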